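# Multi-component bond systems and transformations of order $N$ for the lattice equation $Q4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassotakis, Nieszporski, Papageorgiou and Tongas found two lists of compatible two-component systems on the edges of $\mathbb Z^2$. Their elliptic member $m\mathcal Q4$ reduces to the lattice Krichever–Novikov equation $Q4$. We show that for every even $N$ there is a quadrirational, multi-dimensionally compatible $N$-component bond system that reduces to $Q4$, and that $m\mathcal Q4$ is the case $N=2$. The reductions come from a transformation, defined for all $N\ge2$, that sends solutions of $Q4$ to solutions of $Q4$ with an $N$-isogenous modulus on a subdivided lattice. We also treat the seven members of the lists whose vertex systems were left open. They have four normal forms, admit a second free parameter in each direction, and all possess vertex forms.

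## 1. Introduction

The quad-equations $Q1$–$Q4$, $A1$, $A2$, $H1$–$H3$ of Adler, Bobenko and Suris [2] are consistent around the cube. Those with a Lie point symmetry can be rewritten on the edges of the lattice, where they give Yang–Baxter maps. Adler's equation $Q4$ [1] has no such symmetry. Its two-component lift in [12] is a Yang–Baxter map, but not a quadrirational one.

Kassotakis, Nieszporski, Papageorgiou and Tongas [8] overcame this by using the bond variables $(x_1x,\,x_1/x)$ or $(x_1+x,\,x_1-x)$ and discarding the relations between them. They obtained fourteen quadrirational compatible systems, the $m$-list and the $a$-list. Each has two components and one parameter per direction, and each returns its quad-equation under a constraint. Vertex systems were found for seven members and left open for

$$m\mathcal Q4,\quad m\mathcal Q3^\delta,\quad m\mathcal Q1^\delta,\quad m\mathcal A1^\delta,\quad a\mathcal Q3^\delta,\quad a\mathcal Q2,\quad a\mathcal H3^\delta. \tag{1.1}$$

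We prove the following.

- For every even $N$, an $N$-component quadrirational compatible system with an elliptic Lax pair reduces to $Q4$ under a consistent constraint (Corollary 5.2). The case $N=2$ is $m\mathcal Q4$.
- For every $N\geq2$, a generic solution of $Q4$ gives a solution of $Q4$ with an $N$-isogenous modulus on the $N$-fold subdivided lattice (Theorem 5.1). On one sublattice the field undergoes the classical transformation of order $N$ of the elliptic sine. The reduction of $m\mathcal Q4$ in [8] is the Landen case.
- The systems (1.1) have four normal forms (Proposition 4.2). Each stays compatible when a second free parameter is added in every direction (Propositions 3.2 and 4.3).
- The six non-elliptic systems in (1.1) have rational, 3D-consistent, two-component vertex systems (Theorem 6.2). The vertex form of $m\mathcal Q4$ is a scalar $Q4$ equation on the doubled lattice (Proposition 6.1).

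Several ingredients are known. Adler and Suris [4, §7] read the tetrahedron equations of $Q4$ as a two-field system with Lax matrices on the diagonals of the quads. Blocks of quads were used by Hietarinta and Viallet [7]. In the elliptic case our systems $\mathcal B_N$ are coordinate forms of Odesskii's refactorization of matrix theta functions [11], and we use his idea of characterising such a function by its kernels. Kels [9] derived two-component Yang–Baxter maps with two-component parameters from star-triangle relations. We expect these to be related to $\mathcal B_2$, but do not use this. The $N$-component systems of [13] are instead vertex systems built from cyclically shifted copies of a scalar equation.

Thus we do not claim the existence of compatible maps like $\mathcal B_N$ as new. What is new, to our knowledge, is the transformation of order $N$, the reductions to $Q4$ that it provides, and the results on the systems (1.1).

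Section 2 fixes the notation, and Section 3 works out $m\mathcal Q4$. The compatible systems and normal forms appear in Section 4, and the reductions to $Q4$ in Section 5. Section 6 contains the vertex systems and Section 7 some open questions. The Appendix identifies the rational function that occurs in the transformation.

## 2. Notation

Subscripts on fields denote shifts. A vertex is *white* or *black* according as the sum of its coordinates is even or odd. Edges point in the positive directions. We work on finite boxes, and *generic* refers to a dense Zariski open set of initial data. Möbius maps are identified with matrices up to a factor.

### 2.1. The quad-equations

Let $\Gamma=\mathbb Z\omega+\mathbb Z\omega'$ be a lattice. We write $f_{\omega,\omega'}$ for Jacobi's $\sqrt k\,\mathrm{sn}$, rescaled so that

$$f(\lambda+\omega)=-f(\lambda),\qquad f(\lambda+\omega')=1/f(\lambda).$$

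It is odd and has order two for the period lattice $2\Gamma$. The quantities $p=f(\alpha)$ and $P=f'(\alpha)/f'(0)$ satisfy $P^2=p^4-\gamma p^2+1$ with $\gamma\ne\pm2$.

With $f_{ij}=f(\alpha_i-\alpha_j)$, put

$$\begin{aligned}\mathcal T(x_1,x_2,x_3,z;\alpha_1,\alpha_2,\alpha_3)={}&f_{21}(x_1x_2+x_3z)+f_{13}(x_1x_3+x_2z)\\&+f_{32}(x_2x_3+x_1z)+f_{21}f_{13}f_{32}E.\end{aligned} \tag{2.1}$$

The equations of type $Q$ are $Q(x,x_1,x_2,x_{12};\alpha,\beta):=\mathcal T(x,x_1,x_2,x_{12};0,\alpha,\beta)=0$, with the following data.

| | $f(\alpha)$ | $E$ | $\Gamma$ |
|---|---|---|---|
| $Q4_f$ | $f_{\omega,\omega'}(\alpha)$ | $1+x_1x_2x_3z$ | $\mathbb Z\omega+\mathbb Z\omega'$ |
| $Q3^\delta$ | $2\sinh\alpha$ | $-\delta$ | $\mathrm i\pi\mathbb Z$ |
| $Q2$ | $\alpha$ | $x_1+x_2+x_3+z-\frac12(f_{21}^2+f_{13}^2+f_{32}^2)$ | $0$ |
| $Q1^\delta$ | $\alpha$ | $\delta$ | $0$ |

Parameters of different directions are assumed distinct and non-zero modulo $\Gamma$.

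We use the following facts from [2] and [4, §2]. These equations have the symmetries of the square and are consistent on cubes of any dimension. On a 3-cube they imply $\mathcal T(x_1,x_2,x_3,x_{123};\alpha_1,\alpha_2,\alpha_3)=0$.

Let $M(x,x_1;\alpha,\lambda)$ be the Möbius map $y\mapsto y_1$ defined by $Q(x,x_1,y,y_1;\alpha,\lambda)=0$. Then $M(x_1,x)=M(x,x_1)^{-1}$. An edge is *nonsingular* if $M$ is invertible for generic $\lambda$, and a solution is nonsingular if all its edges are. On a nonsingular quad the facts above say

$$\begin{aligned}M(x_1,x_{12};\beta,\lambda)M(x,x_1;\alpha,\lambda)&=M(x_2,x_{12};\alpha,\lambda)M(x,x_2;\beta,\lambda)\\&=M(x_1,x_2;\beta-\alpha,\lambda-\alpha).\end{aligned}\tag{2.2}$$

Hence the product of the maps $M$ along a path in a cube depends only on the ends of the path. We call it the *transport*.

The values at a vertex and its neighbours are birational coordinates on the solutions on a cube. So are the values along a shortest path between opposite corners. Both statements follow by changing the data one quad at a time.

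### 2.2. The two lists

The quad-equations used in [8] have the form

$$\begin{aligned}k_0&+k_1(xx_1+x_2x_{12})+k_2(xx_2+x_1x_{12})+k_3(xx_{12}+x_1x_2)\\&+k_4xx_1x_2x_{12}+k_5(x+x_1+x_2+x_{12})=0 .\end{aligned}$$

For $H3^\delta$ one has $(k_0,\dots,k_5)=(\delta(p^2-q^2),p,-q,0,0,0)$.

The bond variables are $(u,s)$ in direction 1 and $(v,t)$ in direction 2. The bond system consists of

$$\Phi(u_2,s,v,t)=0,\qquad \Phi(u,s_2,v,\bar t)=0, \tag{2.3}$$

and the two equations obtained by exchanging the directions. For the $m$-list, $k_5=0$, $\bar t=1/t$ and

$$\Phi(u',s,v,t)=k_0t+k_1(sv+u't)+k_2(vt+u's)+k_3(u'+svt)+k_4u'sv .$$

For the $a$-list, $k_4=0$, $\bar t=-t$ and

$$\begin{aligned}2\Phi={}&2k_0+2k_5(s+u'+v-t)-2k_1vt+2k_2su'+(k_1-k_2+k_3)sv\\&+(k_3-k_1-k_2)st+(k_1+k_2+k_3)u'v+(k_1-k_2-k_3)u't .\end{aligned}$$

The change $(u,s)\mapsto(-u,-s)$ takes $m\mathcal A1$ to $m\mathcal Q1$, so we do not treat it separately.

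### 2.3. Dependence on the spectral parameter

Let $\sigma z=-z$, $\iota z=1/z$ and $K=\{1,\sigma,\iota,\sigma\iota\}$. Define $\rho_f:\Gamma\to K$ by $f(\lambda+\eta)=\rho_f(\eta)f(\lambda)$. A meromorphic Möbius-valued function $A$ is *$f$-equivariant* if $A(\lambda+\eta)=\rho_f(\eta)A(\lambda)\rho_f(\eta)$ for all $\eta\in\Gamma$.

The function $A$ is *regular* at $\mu$ if near $\mu$ it has a holomorphic matrix with non-zero determinant. It has a *simple singularity* if it has such a matrix whose determinant has a simple zero at $\mu$. The kernel and image of that matrix at $\mu$ are points of $\mathbb{CP}^1$, and they are exchanged for $A^{-1}$.

**Lemma 2.1.**

1. *Let $A$ and $B$ have simple singularities at $\mu$. If their kernels agree, $AB^{-1}$ is regular at $\mu$ and sends the image of $B$ to that of $A$. If their images agree, $B^{-1}A$ is regular and sends the kernel of $A$ to that of $B$.*
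2. *An equivariant function that is everywhere regular is a constant element of $K$.*

*Proof.* (1) If the kernels agree, the matrix $A\,\mathrm{adj}B$ vanishes at $\mu$ and its determinant has a double zero. Dividing it by $\lambda-\mu$ gives an invertible matrix. The other case is similar.

(2) In the adjoint representation the function is holomorphic and $2\Gamma$-periodic, hence constant. The group $K$ is its own centraliser in $PGL_2$. ∎

For $Q4_f$, with $p=f(\alpha)$, $q=f(\lambda)$ and $a=f(\alpha-\lambda)$,

$$M=\begin{pmatrix}qx+ax_1&-p(xx_1+aq)\\ p(1+aqxx_1)&-(qx_1+ax)\end{pmatrix}.$$

By the addition theorem, $\det M=-aq\,h(x,x_1)$, where

$$h(x,x_1)=x^2+x_1^2-p^2(1+x^2x_1^2)-2Pxx_1 .$$

The function $M$ is equivariant. On a nonsingular edge ($h\ne0$) it has two singularities modulo $\Gamma$, both simple:

$$\lambda=0:\ \text{kernel } x,\ \text{image } x_1;\qquad \lambda=\alpha:\ \text{kernel } x_1,\ \text{image } x. \tag{2.4}$$

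**Lemma 2.2.** *Take a nonsingular solution of $Q4$ on an $N$-cube with parameters $\alpha^k$. Let $x$ be the value at a corner, $X^k$ the values at its neighbours, and $\hat x$ the value at the opposite corner. The transport $\Pi$ from $x$ to $\hat x$ is equivariant, and modulo $\Gamma$ it behaves as follows.*

1. *At $\alpha^k$ it has a simple singularity with kernel $X^k$.*
2. *At $0$ it is regular with $\Pi(0)x=\hat x$ if $N$ is even. It has a simple singularity with kernel $x$ and image $\hat x$ if $N$ is odd.*
3. *It is regular elsewhere.*

*Proof.* For (1), use a path that starts in direction $k$. For (2), two consecutive factors form $M(x_{12},x_1)^{-1}M(x,x_1)$. By (2.4) and Lemma 2.1, this is regular at $0$ and sends $x$ to $x_{12}$. Now group the factors in pairs. Item (3) holds for each factor. ∎

## 3. The system $m\mathcal Q4$ on an isogenous curve, a motivating example

Let $m\mathcal Q4$ come from $Q4_f$, with $p=f(\alpha)$ and $q=f(\beta)$. Put $g=f_{2\omega',\omega}$ and

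$$S=g(\alpha)\frac{s+1}{s-1},\qquad U=g(\alpha-\omega')\frac{u+1}{u-1}. \tag{3.1}$$

Define $U'$ from $u'$ in the same way, and $T,V$ from $t,v$ with $\beta$ in place of $\alpha$. Then $t\mapsto1/t$ becomes $T\mapsto-T$.

**Proposition 3.1.** *The equation $\Phi(u',s,v,t)=0$ of $m\mathcal Q4$ is equivalent to $Q4_g(T,V,S,U';\omega',\alpha-\beta)=0$.*

*Proof.* Write $v=xx_2$ and $t=x_2/x$, and let $D_c$ be multiplication by $c$. The equation says $u'=\mathcal L(\alpha)s$, where

$$\mathcal L(\lambda)=D_{x_2}M_f(x,x_2;\beta,\lambda)D_x .$$

By (2.4), $\mathcal L$ has four simple singularities modulo $\Gamma_2=\mathbb Z\omega+2\mathbb Z\omega'$. At $0$ the kernel is $1$, and at $\omega'$ the image is $1$. At $\beta$ the kernel is $t$ and the image is $v$. At $\beta+\omega'$ the kernel is $1/v$.

Let $C(\lambda)z=g(\lambda)(z+1)/(z-1)$. It satisfies $C(\lambda+\omega)=\iota C(\lambda)\sigma$ and $C(\lambda+2\omega')=\sigma C(\lambda)$. Modulo $\Gamma_2$ its only singularity is a simple one at $0$, with kernel $1$. Therefore

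$$A(\lambda)=C(\lambda-\omega')\,\mathcal L(\lambda)\,C(\lambda)^{-1}$$

is $g$-equivariant, and by Lemma 2.1 it is regular at $0$ and $\omega'$. Its kernels at $\beta$ and $\beta+\omega'$ are $T$ and $V$.

The function $M_g(T,V;\omega',\lambda-\beta)$ has the same singularities and kernels. So $A=\chi M_g$ with $\chi\in K$. Both functions have image $V$ at $\beta$, and $V$ is generic, so $\chi=1$. Finally, $u'=\mathcal L(\alpha)s$ means $U'=A(\alpha)S$. ∎

For any equation of type $Q$, consider fields $(X^i,Y^i)$ with parameters $(\alpha^i,\beta^i)$, subject to

$$\begin{aligned}Q(X^j,Y^j,X^i,X^i_j;\ \beta^j-\alpha^j,\ \alpha^i-\alpha^j)&=0,\\ Q(X^j,Y^j,Y^i,Y^i_j;\ \beta^j-\alpha^j,\ \beta^i-\alpha^j)&=0.\end{aligned} \tag{3.2}$$

We show in Section 4 that (3.2) is compatible for arbitrary parameters.

**Proposition 3.2.** *Let $Q$ be $Q4$ or $Q3^\delta$, and let $\kappa$ satisfy $f(\lambda+2\kappa)=-f(\lambda)$. Write $\theta=\alpha^i-\alpha^j$. The system*

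$$Q(S^j,U^j,S^i,U^i_j;\kappa,\theta)=0,\qquad Q(-S^j,U^j,S^i_j,U^i;\kappa,\theta)=0$$

*is (3.2) with $\beta^i=\alpha^i+\kappa$. Here $(X,Y)=(S,U)$ on edges leaving a white vertex, and $(X,Y)=(U,-S)$ on the others.*

*Proof.* Since $f(\kappa-\theta)=f(\kappa+\theta)$, formula (2.1) gives

$$Q(x,y,z,w;\kappa,\theta+\kappa)=-Q(y,-x,z,-w;\kappa,\theta).$$

Moreover, $Q$ is even and invariant under $(x,y,z,w)\mapsto(y,x,w,z)$. At a white vertex these identities turn (3.2) into the two stated equations. At a black vertex they give the same equations in the opposite order. ∎

Thus $m\mathcal Q4$ consists of tetrahedron equations of $Q4_g$, with the difference $\beta^i-\alpha^i$ frozen at $\omega'$.

## 4. Compatible systems in bond variables

### 4.1. Systems with $N$ components

Fix an equation of type $Q$ and an even $N$. For $\mathbf X=(X^1,\dots,X^N)$ with parameters $\alpha^1,\dots,\alpha^N$, define recursively

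$$\begin{aligned}\mathcal M(X^1,X^2;\lambda)&=M(X^1,X^2;\alpha^2-\alpha^1,\lambda-\alpha^1),\\ \mathcal M(\mathbf X;\lambda)&=\mathcal M(\tilde X^3,\dots,\tilde X^N;\lambda)\,\mathcal M(X^1,X^2;\lambda),\end{aligned}$$

where $\tilde X^k=\mathcal M(X^1,X^2;\alpha^k)X^k$ carries the parameter $\alpha^k$. By (2.2), $\mathcal M(\mathbf X;\lambda)$ is the transport across a nonsingular $N$-cube whose initial corner has the neighbours $X^k$. It does not depend on the value at that corner.

Let the edges of direction $i$ carry fields $\mathbf X^i=(X^{i,k})$ and parameters $\alpha^{i,k}$, which may depend on the $i$-th coordinate. The system $\mathcal B_N$ is

$$X^{i,k}_j=\mathcal M(\mathbf X^j;\alpha^{i,k})\,X^{i,k},\qquad i\ne j. \tag{4.1}$$

For $N=2$ this is (3.2).

**Proposition 4.1.** *The system $\mathcal B_N$:*

1. *is multi-dimensionally compatible;*
2. *is quadrirational, so that its companion map is a Yang–Baxter map;*
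3. *implies $\mathcal M(\mathbf X^i_j;\lambda)\mathcal M(\mathbf X^j;\lambda)=\mathcal M(\mathbf X^j_i;\lambda)\mathcal M(\mathbf X^i;\lambda)$, and for $Q4$ is equivalent to this Lax equation.*

*Proof.* Take a generic solution of $Q$ on a cube with disjoint blocks $B_1,B_2,\dots$ of $N$ directions each. Label its vertices by sets of directions, and put $X^{i,k}=x_{\{(i,k)\}}$.

Transport at $\lambda=\alpha^{i,k}$ carries the values in direction $(i,k)$. Hence (4.1) gives $X^{i,k}_j=x_{B_j\cup\{(i,k)\}}$, and then $X^{i,k}_{jl}=x_{B_j\cup B_l\cup\{(i,k)\}}$. The last expression is symmetric in $j$ and $l$, which proves (1).

By the tetrahedron equation, the values at odd vertices are rational functions of the values next to any one even vertex. For two blocks, the vertices $\emptyset,B_1,B_2,B_1\cup B_2$ are all even. Within one block, the same remark shows that $\mathbf X$ is birationally related to the values $\bar{\mathbf X}$ next to the far corner. So any two adjacent bonds of a quad determine the other two birationally. The Yang–Baxter property now follows from (1) by [3].

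The Lax equation expresses the path independence of the transport. For the converse, compare the kernels of its two sides at $\lambda=\alpha^{i,k}$, using Lemma 2.2. ∎

**Remark.** For $Q4$, every $X^{j,l}$ is a kernel of $\mathcal M(\mathbf X^j;\lambda)$. Hence, for generic $\alpha^{i,k}$, the field $X^{i,k}_j$ depends on all $N$ components of $\mathbf X^j$. The proof also allows a different even $N$ in each direction, which gives entwining Yang–Baxter maps.

### 4.2. Normal forms of the two lists

Put $\theta=\alpha-\beta$ and define the polynomials $F(U',S,V,T;\theta)$ by

$$\begin{aligned}F_{\rm I}&=Q4_g(T,V,S,U';\omega',\theta),\\ F_{\rm II}&=2\mathrm i(TV+SU')-2\sinh\theta\,(TS+VU')-2\mathrm i\cosh\theta\,(VS+TU')+4\delta\sinh2\theta,\\ F_{\rm III}&=U'(e^\theta T-S)+V(e^\theta S-T)-2\delta\sinh\theta\,(ST+e^\theta),\\ F_{\rm IV}&=(U'-V)(T-S)+\theta(U'+V)-\epsilon\theta\big(ST-\tfrac\theta2(S+T)+\tfrac{\theta^2}2\big).\end{aligned}$$

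Note that $F_{\rm II}=Q3^\delta(T,V,S,U';\mathrm i\pi/2,\theta)$. We set $\bar T=1/T$ in case III and $\bar T=-T$ otherwise.

**Proposition 4.2.** *The substitutions below, made also for $(v,t,q)$ with $\beta$ in place of $\alpha$, turn (2.3) into the same system with $F$ in place of $\Phi$.*

| system | $p$ | $u$ | $s$ | form |
|---|---|---|---|---|
| $m\mathcal Q4$ | $f(\alpha)$ | (3.1) | (3.1) | I |
| $a\mathcal H3^\delta$ | $e^{2\alpha}$ | $-\mathrm ie^\alpha U$ | $e^\alpha S$ | II |
| $a\mathcal Q3^\delta$ | $e^{2\alpha}$ | $2U\cosh\alpha$ | $2\mathrm iS\sinh\alpha$ | II |
| $m\mathcal Q3^\delta$ | $e^\alpha$ | $U+\delta(p+1/p)$ | $(pS+1)/(S+p)$ | III |
| $a\mathcal Q2$ | $\alpha$ | $U+p^2/2$ | $pS$ | IV, $\epsilon=1$ |
| $m\mathcal Q1^\delta$ | $\alpha$ | $U-\delta p^2/4$ | $(S+p)/(S-p)$ | IV, $\epsilon=\delta/2$ |

*In particular, $a\mathcal Q3^\delta$ is point equivalent to $a\mathcal H3^\delta$, and $a\mathcal Q2$ to $m\mathcal Q1^{\delta=2}$.*

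*Proof.* In every row $\bar t$ corresponds to $\bar T$, so it suffices to transform $\Phi$. The first row is Proposition 3.1. In the second, substitution gives $2\Phi=pqF_{\rm II}$.

In the third row, $(k_1,k_2,k_3)=2(\sinh2\alpha,-\sinh2\beta,-\sinh2\theta)$. The coefficients of $sv,\ st,\ u'v,\ u't$ in $2\Phi$ are, respectively,

$$\begin{gathered}8\cosh\alpha\sinh\beta\cosh\theta,\qquad -8\cosh\alpha\cosh\beta\sinh\theta,\\ 8\sinh\alpha\sinh\beta\sinh\theta,\qquad 8\sinh\alpha\cosh\beta\cosh\theta.\end{gathered}$$

This gives $2\Phi=k_1k_2F_{\rm II}$.

In the last three rows, substituting for $s$ and $t$ gives, respectively,

$$\begin{aligned}-\tfrac{(S+p)(T+q)}{k_1k_2}\,\Phi&=u'(pT-qS)+v(pS-qT)-2\delta\sinh\theta\,(qT+1)(S+p),\\ \tfrac1{pq}\,\Phi&=(u'-v)(T-S)+\theta(u'+v-ST+pS-qT-p^2+pq-q^2),\\ -\tfrac{(S-p)(T-q)}{2pq}\,\Phi&=(u'-v)(T-S)+\theta(u'+v)-\tfrac\delta2\theta(T+q)(S-p).\end{aligned}$$

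The shifts of $u'$ and $v$ turn these into $qF_{\rm III}$, $F_{\rm IV}$ and $F_{\rm IV}$. ∎

By Proposition 3.2, forms I and II are special cases of (3.2), in which the second parameter is free. The other two forms have a similar extension. It comes from a limit of the kind that produces non-auto Bäcklund transformations in [5].

**Proposition 4.3.** *Let $F$ be $F_{\rm III}$ or $F_{\rm IV}$, and let $\alpha^i,\beta^i$ be arbitrary. Put $\kappa=\alpha^j-\beta^j$, and let $\tau S=e^{-\kappa}S$ in case III and $\tau S=S-\kappa$ in case IV. At white vertices impose*

$$\begin{aligned}F(U^i_j,\ \tau S^i,\ U^j,\ \tau S^j;\ \alpha^i-\alpha^j)&=0,\\ F(U^i,\ \tau^{-1}S^i_j,\ U^j,\ \overline{\tau S^j};\ \beta^i-\beta^j)&=0.\end{aligned} \tag{4.2}$$

*At black vertices impose the same equations with $\alpha$ and $\beta$ exchanged. This system is multi-dimensionally compatible. For $\beta^i=\alpha^i$ it is the normal form of Proposition 4.2.*

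*Proof.* By rescaling $U$, and by continuity at zero, we may assume $\delta=1$ or $\epsilon=1$. Consider $\mathcal T=\mathcal T(x_1,x_2,x_3,z;L,0,L+\theta)$.

For $Q2$, put $x_1=L^2+2LT+O(1)$, $x_3=L^2+2LS+O(1)$, $x_2=2V$ and $z=2U'$. Then $\mathcal T=4L^2F_{\rm IV}+O(L)$ as $L\to\pm\infty$.

For $Q3^1$, put $x_2=V$ and $z=U'$. If $(x_1,x_3)=e^L(T,S)$, then $e^{-2L}\mathcal T\to F_{\rm III}$ as $L\to+\infty$. If $(x_1,x_3)=e^{-L}(1/T,1/S)$, then $e^{2L+\theta}ST\,\mathcal T\to F_{\rm III}$ as $L\to-\infty$.

Now take (3.2) with parameters $(\alpha^i+\Lambda,\beta^i)$ and the following values of $(X,Y)$.

| | edge leaving a white vertex | edge leaving a black vertex |
|---|---|---|
| $Q2$ | $(\Lambda^2+2\Lambda S,\ 2U)$ | $(2U,\ \Lambda^2-2\Lambda S)$ |
| $Q3^1$ | $(e^\Lambda S,\ U)$ | $(U,\ e^\Lambda/S)$ |

At a white vertex the first equation of (3.2) has the form considered above, with $L=\Lambda+\kappa$. So does the second, with $L=-\Lambda-\kappa$, by the identity

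$$\mathcal T(x_1,x_2,x_3,z;\alpha_1,\alpha_2,\alpha_3)=-\mathcal T(x_1,x_2,z,x_3;\alpha_2,\alpha_1,\alpha_3).$$

As $\Lambda\to+\infty$ they become (4.2). The black case follows by exchanging the components, exchanging $\alpha$ and $\beta$, and reversing the sign of $\Lambda$.

The limiting Möbius maps $S\mapsto U'$ are generically invertible. Indeed, their determinants are non-zero multiples of $VT-\delta(T^2+1)$ and $2V-\epsilon T^2$. Hence all compositions in the compatibility conditions remain defined, and these conditions pass to the limit. ∎

## 5. Lax matrices on isogenous curves and reductions to $Q4$

Fix $f=f_{\omega,\omega'}$ and $N\ge2$, and put $\Gamma_N=\mathbb Z\omega+N\mathbb Z\omega'$. Define

$$\begin{array}{llll}N\text{ odd:}& g=f_{\omega,N\omega'},& W(w;\lambda)z=z,& w^*=w,\\[1mm] N\text{ even:}& g=f_{N\omega',\omega},& W(w;\lambda)z=g(\lambda)\dfrac{z+w}{z-w},& w^*=0.\end{array}$$

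In both cases $W(\lambda+\eta)=\rho_g(\eta)W(\lambda)\rho_f(\eta)$ for $\eta\in\Gamma_N$. For even $N$ and $w\ne0,\infty$, the only singularity of $W$ modulo $\Gamma_N$ is a simple one at $0$, with kernel $w$ and image $0$.

Consider an edge with parameter $\alpha$, white value $w$ and black value $b$. Put

$$Z^k(w,b)=W(w;\alpha+k\omega')\,\iota^kb,\qquad k=0,\dots,N-1. \tag{5.1}$$

Let $\mathcal C(w,b)$ be the solution of $Q4_g$ on the $N$-cube with parameters $\alpha+k\omega'$ that has $w^*$ at one corner and the $Z^k$ at its neighbours. Let $\Pi(w,b)$ be its transport from that corner to the opposite one.

**Theorem 5.1.** *Let $\alpha,\beta,\alpha-\beta\notin\Gamma$.*

1. *For generic $(w,b)$ the cube $\mathcal C(w,b)$ is nonsingular. Its value at the opposite corner is $R(b)$, where the rational function $R$ depends on neither $w$ nor $\alpha$. This function has degree $N$ and satisfies $R(f(\mu))=g(N\mu+c)$ for a constant $c$.*
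2. *Let $Q4_f(w,b_1,b_2,w';\alpha,\beta)=0$ be a generic quad. The cubes of its four edges are faces of one nonsingular solution of $Q4_g$ on the $2N$-cube, joining the corners $w^*,R(b_1),R(b_2),w'^*$.*
3. *Every generic solution $x$ of $Q4_f$ on a rectangle gives a solution of $Q4_g$ on the $N$-fold subdivided rectangle. It equals $x^*$ at the old white vertices and $R(x)$ at the old black vertices.*

*Proof. Step 1: a test solution.* The values (5.1) are not generic, so nonsingularity has to be checked. Take $w=b_1=b_2=1$ and $w'=-1$. This quad solves $Q4_f$. It is nonsingular because

$$h(1,1)\,h(1,-1)=4(\gamma-2)p^2\ne0 .$$

Consider the $2N$-cube with $w^*$ at a corner and the values $Z^k(w,b_1)$, $Z^k(w,b_2)$ at its neighbours. Its values depend only on the distance $d$ from that corner, with period four. For $d=0,1,2,3$ they are

$$1,\ 1,\ -1,\ -1\quad(N\text{ odd}),\qquad\qquad 0,\ \infty,\ \infty,\ 0\quad(N\text{ even}).$$

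One reads off from (2.1) that every face equation holds. Every edge is nonsingular: in the odd case by the identity above applied to $g$, and in the even case because the coefficients of $1$, $x^2$ and $x^2x_1^2$ in $h$ are non-zero.

The value at $d=2N$ is $w'^*$, and the values at $d=2N-1$ are $Z^k(-1,1)$. So the four edge cubes are faces of this cube, as in (2). Nonsingularity is an open condition, so all these cubes are nonsingular for generic data.

*Step 2: the gauge at a black vertex.* Put

$$G=\Pi(w,b)\,W(w)\,M_f(w,b)^{-1}. \tag{5.2}$$

Then $G(\lambda+\eta)=\rho_g(\eta)G(\lambda)\rho_f(\eta)$ for $\eta\in\Gamma_N$. We examine its possible singularities modulo $\Gamma_N$, using (2.4) and Lemmas 2.1 and 2.2.

- At $\alpha+k\omega'$, both $\Pi W$ and $M_f$ have kernel $\iota^kb$. So $G$ is regular.
- At $0$, both have kernel $w$, for either parity of $N$. The image of $\Pi W$ is the value $\hat x$ at the opposite corner, and that of $M_f$ is $b$. So $G$ is regular and $G(0)b=\hat x$.
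- At $k\omega'$ with $0<k<N$, the product $\Pi W$ is regular. So $G$ has a simple singularity with kernel $\iota^kb$.

These data depend only on $b$. By Lemma 2.1, the functions $G$ obtained from two choices of $(w,\alpha)$ differ by a left factor in $K$.

For fixed generic $b$, the admissible pairs $(w,\alpha)$ are obtained from a connected complex manifold by removing proper analytic subsets. They form a connected set, so this factor is trivial. Thus $G=G(b;\lambda)$, and $\hat x=G(b;0)b$ depends on $b$ alone. It is rational in $b$ by construction. The formula for $R$ and its degree are derived in the Appendix.

*Step 3: closing the quad.* By (5.2), $\Pi(w,b)=G(b)M_f(w,b)W(w)^{-1}$. Relation (2.2) for $Q4_f$ therefore gives

$$\Pi(w,b_1)\,\Pi(w,b_2)^{-1}=\Pi(w',b_1)\,\Pi(w',b_2)^{-1}.$$

Form the $2N$-cube as in Step 1, now from generic $w,b_1,b_2$. Let $\tilde\Pi_i$ be the transport from its far corner to the corner carrying $R(b_i)$. By path independence, the left-hand side above also equals $\tilde\Pi_1\tilde\Pi_2^{-1}$. Hence

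$$\chi:=\Pi(w',b_1)^{-1}\tilde\Pi_1=\Pi(w',b_2)^{-1}\tilde\Pi_2 .$$

The first expression is regular outside $\Gamma_N\cup(\beta+\Gamma)$, and the second outside $\Gamma_N\cup(\alpha+\Gamma)$. At $0$, the transports $\tilde\Pi_1$ and $\Pi(w',b_1)$ are regular if $N$ is even, and have the same image $R(b_1)$ if $N$ is odd. So $\chi$ is everywhere regular, and $\chi\in K$.

At the test solution $\chi=1$. By connectedness, $\chi=1$ for all generic data, that is, $\tilde\Pi_i=\Pi(w',b_i)$.

Comparing kernels shows that the neighbours of the far corner are the values $Z^k(w',b_i)$. Comparing the behaviour at $\lambda=0$ shows that the corner itself carries $w'^*$. This proves (2).

*Step 4: the subdivided lattice.* In the cube of each edge, choose the path that follows the orientation of the edge and takes the directions in the order $k=0,\dots,N-1$. In the $2N$-cube of a quad, these paths bound an $N\times N$ square. Adjacent squares share a path, which proves (3). ∎

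Geometrically, $G$ and $W$ are Hecke modifications (compare [10]) of the bundle pulled back along the isogeny $\mathbb C/\Gamma_N\to\mathbb C/\Gamma$.

Now let $N$ be even, and take $\mathcal B_N$ for $Q4_g$ with $\alpha^{i,k}=\alpha^i+k\omega'$, $k=0,\dots,N-1$. On each edge let $Z^k$ be the values next to the white end. They form $\mathbf X$ if the edge leaves a white vertex, and its birational image $\bar{\mathbf X}$ otherwise. We impose two constraints.

**(C1)** On each edge there are $u$ and $s$ such that

$$Z^k=g(\alpha+k\omega')\frac{s+1}{s-1}\quad(k\text{ even}),\qquad Z^k=g(\alpha+k\omega')\frac{1+u}{1-u}\quad(k\text{ odd}).$$

**(C2)** Edges with a common white end have the same $u/s$. Edges with a common black end have the same $us$.

**Corollary 5.2.** *Generic data satisfying (C1) and (C2) on a staircase evolve under $\mathcal B_N$ into a solution satisfying them everywhere. The relations $u=wb$ and $s=b/w$ then define a vertex function, unique up to an overall sign, that solves $Q4_f$. Every generic solution of $Q4_f$ arises in this way. For $N=2$ the system is $m\mathcal Q4$ and the reduction is that of [8].*

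*Proof.* By (C2) the vertex function exists along the staircase, and (C1) is then (5.1). Extend this function by $Q4_f$. By Theorem 5.1(2), the cubes $\mathcal C(w,b)$ give a solution of $\mathcal B_N$ with the prescribed initial data, and that solution is unique. The same construction applies to any generic solution of $Q4_f$. For $N=2$, the formulas (C1) are (3.1) combined with the chessboard substitution of Proposition 3.2. ∎

## 6. Vertex systems

### 6.1. Scalar vertex forms

Divide each edge of direction $i$ into $N$ parts, with parameters $\alpha^{i,k}$.

**Proposition 6.1.** *On a rectangle, solutions of $Q$ on the subdivided lattice correspond birationally to pairs consisting of a solution of $\mathcal B_N$ and a value at one corner. In particular, the unconstrained system $m\mathcal Q4$ is equivalent, up to one integration constant, to $Q4_g$ on the doubled lattice, where $g=f_{2\omega',\omega}$.*

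*Proof.* A subdivided edge is a shortest path across an $N$-cube. By Section 2.1, its values correspond birationally to the pair $(x,\mathbf X)$, where $x$ is its initial value. So the Cauchy data of the two problems on the bottom and left sides correspond as claimed.

Both Cauchy problems have unique solutions. Each subdivided quad lies in a solution on the $2N$-cube, where (4.1) holds. The last statement follows from Propositions 3.1 and 3.2. ∎

### 6.2. Two-component vertex systems

Potentials can be obtained from an additional lattice direction, as in [6]. We use two potentials and send the parameter of that direction to infinity, where the edge relation becomes linear in the bond variables.

For form II we use the variables of $a\mathcal H3^\delta$. Let $S^\circ=S$ on an edge leaving a white vertex and $S^\circ=\bar S$ otherwise, and define $s^\circ$ likewise. Relate the values $w$ and $b$ of a potential at the white and black ends of an edge by

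$$\begin{aligned}&\text{II:}&& u(b+w)+s^\circ(b-w)=2(pwb-\delta),\\ &\text{III:}&& Uw+S^\circ(b-\delta w)=pwb+\delta/p,\\ &\text{IV:}&& 2U+S^\circ(b-\epsilon w)=(w+p)(b+\epsilon p).\end{aligned}\tag{6.1}$$

**Theorem 6.2.** *For each non-elliptic system in (1.1):*

1. *on a generic solution, (6.1) defines a potential from its value at one vertex;*
2. *two such potentials $x,y$ determine the bond variables rationally;*
3. *the pair $(x,y)$ satisfies a 3D-consistent quad system, rationally solvable for each corner. Its solutions correspond birationally to solutions of the bond system together with the value of $(x,y)$ at one vertex.*

*Proof.* (1) Add a lattice direction with parameter $\lambda$. Let $\psi$ be its $S$-component at white vertices and its $U$-component at black vertices. On each of the original edges,

$$F(\psi_b,\psi_w,U,S^\circ;\theta)=0,$$

where $\theta$ is the difference of the parameters. By compatibility, these Möbius maps compose to the identity around every quad.

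We now change the gauge and let $\lambda\to\infty$.

- In case II, use $\Phi$ with $(p,q)$ replaced by $(\lambda,p)$, and put $(\psi_w,\psi_b)=\lambda(w,b)$.
- In case III, put $e^\theta=\lambda/p$ and use the same scaling.
- In case IV, put $\theta=\lambda-p$, $\psi_w=\lambda+w$ and $\psi_b=\epsilon\lambda^2/2+\lambda b$, and use
$$F_{\rm IV}=(T+\theta-S)\big(U'-\tfrac\epsilon2(T-\theta)^2\big)+\big(V-\tfrac\epsilon2T^2\big)(S-T+\theta).$$

The leading terms are (6.1). The limiting maps $w\mapsto b$ have determinants proportional to

$$u^2-s^2+4\delta p,\qquad US^\circ-\delta\big((S^\circ)^2+1\big),\qquad 2U-\epsilon S^2,$$

respectively. They are therefore generically invertible, and their compositions around quads are still trivial.

(2) Written for $x$ and $y$, relation (6.1) is a linear system for $(U,S^\circ)$. Up to a constant, its determinant is $x_wy_b-y_wx_b$ in cases II and III, and $y_b-x_b-\epsilon(y_w-x_w)$ in case IV.

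For generic end values, the solution gives an invertible map $w\mapsto b$. Indeed, the degenerate relations form a one-parameter family of curves in the $(w,b)$-plane, and no member passes through two generic points. Thus, for fixed generic $(x,y)$ at one end of an edge, the bond variables and the values at the other end determine each other birationally.

(3) Values at three corners of a quad give two adjacent bonds, by (2). Quadrirationality [8] gives the other two, and (1) gives the fourth corner.

On a cube, the values at a vertex and its neighbours give three generic bonds. These extend compatibly to all edges, and the potentials extend by (1). Hence the value at the opposite vertex is unambiguous. The correspondence of solutions follows from (1) and (2). ∎

**Example.** For $a\mathcal H3^\delta$, and hence for $a\mathcal Q3^\delta$, the colouring drops out. The bond variables are

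$$u+s=2\,\frac{pxy(y_1-x_1)+\delta(y-x)}{xy_1-x_1y},\qquad u-s=2\,\frac{px_1y_1(x-y)+\delta(x_1-y_1)}{xy_1-x_1y},$$

with the analogous formulas for $v\pm t$. With $u_2,s_2$ given by (2.3), the vertex system reads

$$x_{12}=\frac{(u_2-s_2)x_2+2\delta}{2px_2-u_2-s_2},\qquad y_{12}=\frac{(u_2-s_2)y_2+2\delta}{2py_2-u_2-s_2}.$$

The colouring also drops out for $a\mathcal Q2$, where (6.1) becomes $2U+S(x_1-x)=(x+p)(x_1+p)$.

## 7. Conclusions

The system $m\mathcal Q4$ is the first of a sequence of quadrirational compatible systems, one for each even number of components, that all reduce to $Q4$. The reductions are the even cases of a transformation of order $N$ between $Q4$ equations with isogenous moduli. Together with [8], Section 6 gives a vertex form for every member of the two lists.

The following questions are not settled here.

- Does $m\mathcal Q4$ have a rational two-component vertex system on the undivided lattice? Our vertex form uses the doubled lattice.
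- What are the analogues of Theorem 5.1 for the non-elliptic equations?
- Are the periodic reductions of these systems Liouville integrable, and does the transformation of order $N$ respect their Poisson structures?

## Appendix. The function $R$

Let $b=f(\mu)$ with $\mu$ generic, and put

$$z_\pm(\lambda)=f(\mu\pm\lambda),\qquad \zeta_\pm(\lambda)=G(b;\lambda)\,z_\pm(\lambda).$$

Then $\zeta_\pm(\lambda+\eta)=\rho_g(\eta)\zeta_\pm(\lambda)$ for $\eta\in\Gamma_N$. So $\zeta_\pm$ are elliptic with periods $2\Gamma_N$. They are not constant, since $K$ has no common fixed point.

The graphs of $z_\pm$ in $\mathbb C\times\mathbb{CP}^1$ meet exactly at the points $(\eta,\rho_f(\eta)b)$ with $\eta\in\Gamma$, and they meet transversally. Near $\eta\in\Gamma\setminus\Gamma_N$, Step 2 shows that $G$ is, up to a regular left factor,

$$z\mapsto\frac{z-\rho_f(\eta)b}{\lambda-\eta}. \tag{A.1}$$

This map separates the two graphs. Hence the graphs of $\zeta_\pm$ meet only over $\Gamma_N$, that is, four times in a period cell.

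The graphs of two distinct elliptic functions of orders $d_\pm\ge2$ meet $d_++d_-$ times. So $\zeta_+$ has order two. Its equivariance then forces it to have the divisor of a translate of $g$, and fixes the constant factor up to sign. Thus $\zeta_+(\lambda)=g(\lambda+\nu)$ for some $\nu$, and $R(b)=\zeta_+(0)=g(\nu)$.

To find $\nu$, consider the following ratio of two tangent vectors at $\zeta_+(\lambda)$:

$$\frac{(\partial_zG)(z_+)\,z_+'}{\zeta_+'} .$$

It is $\Gamma_N$-periodic. The critical points of $f$ are $\omega/2+\Gamma$. Those of $g$ are $\omega_g/2+\Gamma_N$, where $\omega_g=\omega$ for odd $N$ and $\omega_g=N\omega'$ for even $N$. Together with (A.1), this shows that the divisor of the ratio modulo $\Gamma_N$ is

$$\sum_{k=0}^{N-1}\big[\omega/2-\mu+k\omega'\big]-\sum_{k=1}^{N-1}\big[k\omega'\big]-\big[\omega_g/2-\nu\big].$$

Abel's theorem gives $\nu\equiv N\mu+(\omega_g-N\omega)/2 \pmod{\Gamma_N}$. Hence $R(f(\mu))=g(N\mu+c)$, with $c$ in one of four classes modulo $2\Gamma_N$. By analyticity, one class serves for all $\mu$. The right-hand side has order $2N$ for the lattice $2\Gamma$, so $\deg R=N$. ∎
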